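\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref, a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\begin{document}

\title{Monopole Floer homology, scalar curvature and the coexact spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Lin proved that on a rational homology three-sphere which is not an $L$-space, a lower bound on the Ricci curvature gives an explicit upper bound on the first eigenvalue on coexact one-forms. We give a simpler proof, in which the Bochner formula on one-forms is not needed and the Ricci tensor does not enter the estimate. It yields a stronger inequality, involving only the scalar curvature.
\end{abstract}

\maketitle

This note concerns the link between the Floer homology of a Riemannian rational homology three-sphere $Y$ and the least eigenvalue $\lambda_1^*$ of its Hodge Laplacian on coexact $1$-forms. The link was discovered by Lin \cite{Lin}, who showed that $\lambda_1^*\leq-\inf\tilde{s}$ unless $Y$ is an $L$-space; here $\tilde{s}$ is the function obtained by adding the two smallest Ricci eigenvalues. Lin and Lipnowski \cite{LL} later gained a factor of two by refining the same argument, and the circle of ideas has since been applied to hyperbolic and Solv manifolds (\cite{LL}, \cite{LinSolv}; see also \cite{LL2}). Our purpose is to give a more direct proof of Lin's theorem. It passes through an intermediate bound in terms of the scalar curvature $s$, which to our knowledge is new.

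\begin{thm}\label{main}
Suppose that the rational homology three-sphere $Y$ is not an $L$-space. Then every Riemannian metric on $Y$ satisfies
\begin{equation}\label{bound}
\lambda_1^*\leq-\frac{2}{3}\inf_Y s\leq-\inf_Y\tilde{s}.
\end{equation}
Thus a lower bound on the Ricci curvature, or merely on the scalar curvature, bounds $\lambda_1^*$ from above.
\end{thm}

The hypothesis means that the reduced monopole Floer homology $\mathit{HM}(Y,\mathfrak{s})$ of \cite{KM} is non-zero for some spin$^c$ structure $\mathfrak{s}$. This is the case, for instance, when $Y$ carries a coorientable taut foliation (\cite{KMOS}). As in the earlier proofs, Floer homology serves only to produce a spinor, through the following standard fact. Notation and conventions are those of \cite{KM}.

\begin{prop}\label{exist}
If $b_1(Y)=0$ and $\mathit{HM}(Y,\mathfrak{s})\neq0$, then for every metric there are a spin$^c$ connection $B$, a spinor $\Psi\not\equiv0$ and a number $\varepsilon\in\{0,1\}$ such that
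\begin{equation}\label{SW}
D_B\Psi=0,\qquad \frac{1}{2}\rho(F_{B^t})=\varepsilon(\Psi\Psi^*)_0.
\end{equation}
\end{prop}

In words, either the Seiberg-Witten equations have an irreducible solution, or their reducible solution is degenerate. This is the usual passage from the perturbed to the unperturbed equations, and it involves no curvature or eigenvalue estimate. For completeness we derive it from \cite{KM} after proving the theorem.

\vspace{0.5cm}
We keep two ingredients of \cite{Lin}, where they are traced to four-dimensional estimates of LeBrun (cf.\ \cite{LeB}): the test form $\xi$ quadratic in $\Psi$, and the Weitzenb\"ock formula integrated with weight $|\Psi|^2$. The proofs in \cite{Lin} and \cite{LL} go on to control the full covariant derivative $\nabla\xi$, and then need a second Weitzenb\"ock formula, Bochner's, to pass from $\nabla\xi$ to $d\xi$. Our observation is that this detour can be omitted. At each point $d\xi$ sees only \emph{one} directional derivative of $\Psi$, and for a harmonic spinor one direction accounts for at most two thirds of $|\nabla_B\Psi|^2$. The first fact comes from the formula for $d\xi$ in \cite{LL}, which is also familiar from the study of zero modes \cite{LY}. The second is the linear algebra behind the refined Kato inequality (\cite{CGH}, \cite{Fee}). Both are read off below from a single line.

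\begin{proof}[Proof of Theorem \ref{main}]
Take $(B,\Psi)$ as in (\ref{SW}), and let $\langle\cdot,\cdot\rangle$ be the real part of the hermitian product. Define a real $1$-form by
\begin{equation*}
\xi(v)=\langle i\rho(v)\Psi,\Psi\rangle.
\end{equation*}
Equivalently $i\rho(\xi)=2(\Psi\Psi^*)_0$, so that $|\xi|=|\Psi|^2$.

At a given point, choose an oriented orthonormal basis $e_1,e_2,e_3$ for which $\ast d\xi$ is a multiple of $e^1$. Put $\Psi_j=(\nabla_B\Psi)(e_j)$ and $\sigma_j=\rho(e_j)$. The $\sigma_j$ are anticommuting isometries with $\sigma_j^2=-1$ and $\sigma_1\sigma_2\sigma_3=1$. Since $\rho$ is parallel and $i\sigma_k$ is self-adjoint,
\begin{equation}\label{deriv}
(\nabla_{e_j}\xi)(e_k)=2\langle i\sigma_k\Psi_j,\Psi\rangle.
\end{equation}
Taking the trace gives $d^*\xi=-2\langle iD_B\Psi,\Psi\rangle=0$. Multiplied by $\sigma_1$, the Dirac equation $\sum\sigma_j\Psi_j=0$ reads
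\begin{equation}\label{dirac}
\Psi_1=\sigma_2\Psi_3-\sigma_3\Psi_2.
\end{equation}
On the one hand, (\ref{deriv}) and (\ref{dirac}) give
\begin{equation}\label{curl}
d\xi(e_2,e_3)=2\langle i(\sigma_3\Psi_2-\sigma_2\Psi_3),\Psi\rangle=-2\langle i\Psi_1,\Psi\rangle,
\end{equation}
so $|d\xi|\leq2|\Psi||\Psi_1|$ by our choice of basis. On the other hand, (\ref{dirac}) gives $|\Psi_1|^2\leq2|\Psi_2|^2+2|\Psi_3|^2$, that is, $3|\Psi_1|^2\leq2|\nabla_B\Psi|^2$. Hence at every point
\begin{equation}\label{key}
|d\xi|^2\leq\frac{8}{3}|\Psi|^2|\nabla_B\Psi|^2.
\end{equation}

By (\ref{SW}), the Weitzenb\"ock formula $D_B^2=\nabla_B^*\nabla_B+\frac{1}{2}\rho(F_{B^t})+\frac{s}{4}$ becomes
\begin{equation*}
\nabla_B^*\nabla_B\Psi+\frac{\varepsilon}{2}|\Psi|^2\Psi+\frac{s}{4}\Psi=0.
\end{equation*}
Its $L^2$ product with $|\Psi|^2\Psi$ is
\begin{equation}\label{weight}
\int\left(|\Psi|^2|\nabla_B\Psi|^2+\frac{1}{2}\bigl|d|\Psi|^2\bigr|^2+\frac{\varepsilon}{2}|\Psi|^6\right)=-\frac{1}{4}\int s|\xi|^2.
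\end{equation}
The form $\xi$ is coclosed, hence coexact because $b_1(Y)=0$. Therefore (\ref{key}) and (\ref{weight}) give
\begin{equation}\label{chain}
\lambda_1^*\int|\xi|^2\leq\int|d\xi|^2\leq\frac{8}{3}\int|\Psi|^2|\nabla_B\Psi|^2\leq-\frac{2}{3}\int s|\xi|^2.
\end{equation}
As $\xi\not\equiv0$, the first inequality in (\ref{bound}) follows. The second holds because the two smallest of three numbers add up to at most two thirds of the total, so that $\tilde{s}\leq\frac{2}{3}s$.
\end{proof}

\begin{remark}
Theorem \ref{main} contains the theorem of \cite{Lin}, but not its later refinement $\lambda_1^*\leq-\frac{1}{2}\inf\tilde{s}$ from \cite{LL}. For a hyperbolic metric (\ref{bound}) gives $4$, while \cite{LL} gives $2$. In the other direction, $-\frac{2}{3}s$ is smaller than $-\frac{1}{2}\tilde{s}$ wherever the largest Ricci eigenvalue exceeds $-s/3$.

If one does bring in the Bochner formula, the argument of \cite{LL} takes a short form in our notation. Formula (\ref{curl}) holds in any oriented orthonormal basis. Together with (\ref{deriv}), it shows that $(\ast d\xi)(e_j)$ and the $(\nabla_{e_j}\xi)(e_k)$ are the products of $2\Psi_j$ with $i\Psi$ and the $i\sigma_k\Psi$. These four spinors are orthogonal and of length $|\Psi|$ in a space of real dimension four, so $|d\xi|^2+|\nabla\xi|^2=4|\Psi|^2|\nabla_B\Psi|^2$. The Bochner formula and (\ref{weight}) then yield
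\begin{equation*}
2\int|d\xi|^2=\int\left(|d\xi|^2+|\nabla\xi|^2+\mathrm{Ric}(\xi,\xi)\right)\leq\int\left(\mathrm{Ric}(\xi,\xi)-s|\xi|^2\right)\leq-\int\tilde{s}|\xi|^2.
\end{equation*}
\end{remark}

\vspace{0.5cm}
We now return to the Floer-theoretic input. The argument is the familiar one for metrics of positive scalar curvature (\cite[Section 36.1]{KM}); the role of harmonic spinors for the flat connection also appears in \cite{LinSolv}. We use two properties of the Banach space of tame perturbations $\mathfrak{q}$ constructed in \cite{KM}:
\begin{itemize}
\item it contains admissible perturbations arbitrarily close to $0$ (Section 15.1);
\item if $\mathfrak{q}_n\to0$, any sequence of solutions of the $\mathfrak{q}_n$-perturbed equations on $Y$ has a subsequence converging, modulo gauge, to a solution of the unperturbed equations (Sections 10.7 and 11.6).
\end{itemize}

\begin{proof}[Proof of Proposition \ref{exist}]
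Since $b_1(Y)=0$, there is a connection $B_0$ with $B_0^t$ flat, unique up to gauge. Suppose that (\ref{SW}) forces $\Psi\equiv0$ for both values of $\varepsilon$. Then $(B_0,0)$ is the only Seiberg-Witten solution up to gauge, and $\ker D_{B_0}=0$.

For small $\mathfrak{q}$, the second property shows that every perturbed solution is gauge equivalent to one near $(B_0,0)$ in the Coulomb slice $d^*(B-B_0)=0$. On this slice the linearization of the equations at $(B_0,0)$ is $\ast d\oplus D_{B_0}$, which is invertible. By the implicit function theorem there is at most one such solution. It is then fixed by the constant gauge transformations, and so is reducible.

Take $\mathfrak{q}$ small and admissible. The generators of the Floer complexes are the eigenlines of the perturbed Dirac operator at that reducible, and consecutive ones are two degrees apart in the complex $\bar{C}$. Hence $\bar{\partial}=0$. In the absence of irreducibles the chain map $j$ equals $-\bar{\partial}^s_u$ (\cite[Section 22.2]{KM}), so it vanishes too. As $\mathit{HM}(Y,\mathfrak{s})$ is by definition the image of $j_*$, it is zero, contrary to the hypothesis.
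\end{proof}

\vspace{0.3cm}
Finally, the proof shows what equality would require. If $Y$ is not an $L$-space and $\lambda_1^*=-\frac{2}{3}\inf s$, then every step in (\ref{chain}) is an equality and the two terms dropped from (\ref{weight}) vanish. Thus $\varepsilon=0$, the harmonic spinor $\Psi$ has constant length, and $\xi$ is a first eigenform of constant length. Since $\int(s-\inf s)|\xi|^2=0$, the scalar curvature is constant as well. In particular the first inequality in (\ref{bound}) is strict whenever $s$ is not constant. We do not know whether $\frac{2}{3}$ is the best possible constant.

\vspace{0.3cm}
\end{document}
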